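\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\1}{\mathbf 1}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\aph}{\alpha_{\rm ph}}
\newcommand{\rph}{\rho_{\rm ph}}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\diel}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}
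\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{prop}{section}

\begin{document}

\title[Renormalization with exchange term]{Renormalization to all orders of the Hartree-Fock approximation of no-photon QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We renormalize to all orders the Bogoliubov-Dirac-Fock model, exchange term included. The external field may be arbitrarily strong, and closed shells of real electrons may be present. The mass, the velocity and the charge are renormalized nonperturbatively, and the exchange term is given its own coupling constant $g$. We prove that the density, the density matrix, the one-electron Green function and the energy of the ground state have asymptotic expansions in $g$ and in the physical coupling constant $\aph$. The coefficients do not depend on the ultraviolet cut-off and grow at most factorially. The choice $g=\aph$ yields a renormalized theory with a single parameter. We also prove that the additional counterterm is necessary. When the direct and exchange terms have the same bare coupling constant, the dielectric function of the vacuum depends on the cut-off at second order, and no finite redefinition of the mass and the charge removes this dependence.
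\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The renormalizability of Quantum Electrodynamics (QED) is a statement about formal power series \cite{Dyson,FHRW}. For a model which has a true ground state, one can ask for more. This state should be described, to every order in the physical coupling constant, by a series which does not depend on the ultraviolet cut-off. Gravejat, Lewin and S\'er\'e \cite{GLS11} proved this property, which they called \emph{asymptotic renormalizability}, for the reduced Bogoliubov-Dirac-Fock model in a weak external field and without real electrons.

The Bogoliubov-Dirac-Fock (BDF) model is the Hartree-Fock approximation of no-photon QED \cite{CI,HLSo}, and the reduced model is obtained from it by deleting the exchange term. Whether the BDF model itself can be renormalized was left open in \cite[Sec.~2.5]{HLSo} and \cite{HLSS}. Both papers recall an argument of Reinhard, Greiner and Arenh\"ovel \cite[pp.~194--195]{RGA}, according to which mass and charge renormalization should not suffice. We answer the question here, in the asymptotic sense of \cite{GLS11}: \emph{mass and charge renormalization do not suffice, but one more multiplicative counterterm removes the cut-off to all orders}. Our result also covers strong fields and real electrons.

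The exchange term creates two difficulties.
\begin{itemize}
\item The free Dirac sea interacts with itself. Its mass and its velocity diverge, and they are determined by a nonlinear integral equation.
\item The linear response of the vacuum is an infinite sum of ladder diagrams with overlapping loops. No closed formula is available for the physical charge, or for the analogue of the Uehling potential.
\end{itemize}

Let us describe the model. We write $\gH=L^2(\R^3,\C^4)$ and $\bB=\{|p|\leq\Lambda\}$. The one-body space $\gH_\Lambda$ consists of the functions whose Fourier transform is supported in $\bB$, and $\Pi$ is the orthogonal projector onto it. The density of an operator $Q$ is $\rho_Q(x)=\tr_{\C^4}Q(x,x)$, and the exchange operator is
$$(XQ)(x,y)=\frac{Q(x,y)}{|x-y|},\qquad \widehat{XQ}(p,q)=\frac1{2\pi^2}\int_{\R^3}\frac{\widehat Q(p-l,q-l)}{|l|^2}\,dl .$$
On functions of $p$, we also denote by $X$ the convolution with $(2\pi^2|p|^2)^{-1}$. Given an external density $\nu$ and a chemical potential $\mu$, the self-consistent equation for the density matrix $P$ on $\gH_\Lambda$ is
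\begin{equation}\label{SCF}
\left\{\begin{array}{l}
P=\chi_{(-\infty,\mu)}(D),\\[2pt]
D=\Pi\big(-ic\,\alp\cdot\nabla+m\beta+\alpha(\rho_{P-\Pi/2}-\nu)\ast|x|^{-1}-gX(P-\Pi/2)\big)\Pi .
\end{array}\right.
\end{equation}
We allow the coupling constants $\alpha$ of the direct term and $g$ of the exchange term to differ. The BDF model of \cite{HLSo} is the case $g=\alpha$, and the reduced model is the case $g=0$. The bare velocity $c$ and the bare mass $m$ could be set equal to $1$ by a change of units. We prefer units in which their \emph{dressed} values are $1$, and we keep the notation $D^0=-i\alp\cdot\nabla+\beta$ and $P^0_-=\chi_{(-\infty,0)}(D^0)$.

The free vacuum is the translation-invariant state $\cP_-=\Gamma(p)+1/2$ which minimizes the energy per unit volume. Up to a constant factor, this energy is
\begin{equation}\label{def:T}
\cT(\Gamma)=\int_{\bB}\tr_{\C^4}\Big((c\,\alp\cdot p+m\beta)\Gamma-\frac g2\,\Gamma\, X\Gamma\Big)dp,\qquad -\frac12\leq\Gamma(p)\leq\frac12 .
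\end{equation}
It was shown in \cite{HLSo} that, for $0\leq g<4c/\pi$, the minimizer is $\Gamma=-S/2$, where $S$ is the sign of a dressed Dirac operator $\cD=ES$, $E=|\cD|$, satisfying
\begin{equation}\label{free}
\cD(p)=v(|p|)\,\alp\cdot p+w(|p|)\beta=c\,\alp\cdot p+m\beta+\frac g{4\pi^2}\int_{\bB}\frac{S(q)}{|p-q|^2}\,dq .
\end{equation}
This equation was first solved by Lieb and Siedentop \cite{LS}. We put $\cP_\pm=(\Pi\pm S)/2$, and we renormalize the velocity and the mass by imposing
\begin{equation}\label{RC}
v(0)=w(0)=1 .
\end{equation}

Other states are described by $Q=P-\cP_-$. We use the spaces $\cC_\sigma$ with norms
$$\|f\|_{\cC_\sigma}^2=4\pi\int_{\R^3}\jb k^{2\sigma}\frac{|\widehat f(k)|^2}{|k|^2}\,dk,\qquad \jb k=(1+|k|^2)^{1/2}.$$
Thus $\cC=\cC_0$ is the Coulomb space and $\cC_1=L^2\cap\cC$. The Schatten classes are denoted by $\gS_r$. Given a projector $P$, an operator $Q\in\gS_2$ is called $P$-trace class if $PQP$ and $P^\perp QP^\perp$ are trace class, and $\tr_PQ$ is the sum of their traces. The BDF energy
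$$\cE^\nu(Q)=\tr_{\cP_-}(\cD Q)-\alpha\langle\rho_Q,\nu\rangle_\cC+\frac\alpha2\|\rho_Q\|_\cC^2-\frac g2\tr(Q\,XQ)$$
is defined on the set $\cK$ of $\cP_-$-trace class operators on $\gH_\Lambda$ such that $-\cP_-\leq Q\leq\cP_+$. These operators have $\rho_Q\in\cC$ by \cite[Lemma 1]{HLS09}.

To define the physical charge we need the linear response of the vacuum. Set
\begin{equation}\label{def:L}
\cO W=\cP_+W\cP_-+\cP_-W\cP_+,\qquad \widehat{\cL W}(p,q)=\frac{\widehat{\cO W}(p,q)}{E(p)+E(q)} .
\end{equation}
If $\cD$ is replaced by $\cD-W$, then $\cP_-$ changes by $\cL W$ to first order. Taking the exchange term into account, the response to the total electrostatic potential $V=\varrho\ast|x|^{-1}$ is $(1-g\cL X)^{-1}\cL V$. By translation invariance, its density is given by a Fourier multiplier:
\begin{equation}\label{def:B}
\widehat\rho_{(1-g\cL X)^{-1}\cL V}(k)=B_\Lambda(k)\,\widehat\varrho(k),\qquad B_\Lambda:=B_\Lambda(0),\qquad U_\Lambda(k):=B_\Lambda-B_\Lambda(k).
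\end{equation}
These quantities depend on $g$ and $\Lambda$, but not on $\alpha$. Our first result provides the counterterms. The natural parameter is
$$\kappa=\frac{2}{3\pi}\,g\log\Lambda .$$

\begin{thm}[Renormalization constants]\label{Thm:const}
Let $0<\epsilon\leq1/2$. Assume that $\Lambda\geq2$, that $g\geq0$ is small enough (depending on $\epsilon$), and that $\kappa\leq1-\epsilon$. Then there is a unique pair of real numbers $(c,m)$ for which \eqref{free} has a solution with continuous positive functions $v,w$ satisfying \eqref{RC}. Both numbers are positive, and $-S/2$ is the unique minimizer of $\cT$. The function $B_\Lambda(k)$ is continuous and non-negative, and
\begin{equation}\label{constants}
c=1-\kappa+O(g),\qquad B_\Lambda=\frac1g\log\frac1{1-\kappa}+O(1),
\end{equation}
with errors depending only on $\epsilon$. For $g=0$, the main term of $B_\Lambda$ is $\frac2{3\pi}\log\Lambda$.
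\end{thm}

From now on $c$ and $m$ have these values. Two weak charges far apart then interact with the coupling constant
\begin{equation}\label{charge}
\boxed{\aph=Z_3\,\alpha,\qquad Z_3=\frac1{1+\alpha B_\Lambda}=1-\aph B_\Lambda .}
\end{equation}
We take $(\aph,g,\Lambda)$ as independent parameters. As in \cite{GLS11}, the physical density is defined by $\aph\rph=\alpha(\nu-\rho_Q)$.

We consider external densities of the form
\begin{equation}\label{def:nu}
\aph\nu=\nu_*+\aph\nu_0,
\end{equation}
where $\nu_*$ and $\nu_0$ are fixed. The case $\nu_*=0$ is the regime of \cite{GLS11}. The case $\nu_*\neq0$ is the regime of heavy ions, in which the product of $\aph$ and the nuclear charge is of order one. We make no smallness assumption on $\nu_*$. Let
$$D_*=D^0-\nu_*\ast|x|^{-1},\qquad Q_*=\chi_{(-\infty,\mu)}(D_*)-P^0_-,\qquad N_{\rm el}=\tr_{P^0_-}Q_* .$$
The integer $N_{\rm el}$ is the number of real electrons. To a ground state $Q$ we attach the induced density, the density matrix, the Green function and the energy:
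\begin{equation}\label{def:Omega}
\Omega(\aph,g,\Lambda)=\Big(\rph-\nu,\ \ Q,\ \ (D-\mu)^{-1},\ \ \cE^\nu(Q)+\frac{\alpha-\aph}2\|\nu\|_\cC^2\Big).
\end{equation}
The last entry is the total energy minus the classical energy $\aph\|\nu\|_\cC^2/2$ of the nuclei. Operators on $\gH_\Lambda$ are extended by zero, so that $\Omega$ belongs to the fixed space $\cY=\cC\times\gS_2(\gH)\times\mathcal B(\gH)\times\C$. Here is our main result.

\begin{thm}[Asymptotic renormalization with exchange term]\label{Thm:main}
Let $\nu_*,\nu_0\in\cC_\sigma$ be real, for some $\sigma>0$, and let $\mu\in(-1,1)$ lie outside the spectrum of $D_*$. There are coefficients $\Omega_{i,l}\in\cY$, depending only on $\nu_*$, $\nu_0$ and $\mu$, with the following property. For every $0<\epsilon\leq1/2$, there are $a_0,C>0$ such that, whenever $\aph>0$, $g\geq0$, $\Lambda\geq2$ and
\begin{equation}\label{regime}
\aph+g\leq a_0,\qquad \kappa\leq1-\epsilon,\qquad \epsilon\leq Z_3\leq1-\epsilon,
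\end{equation}
the functional $\cE^\nu-\mu\tr_{\cP_-}$ has a unique minimizer $Q$ on $\cK$. It solves \eqref{SCF}, it is the unique ground state of charge $\tr_{\cP_-}Q=N_{\rm el}$, and for all $N\geq0$
\begin{equation}\label{main}
\boxed{\Big\|\Omega(\aph,g,\Lambda)-\sum_{i+l\leq N}\aph^{\,i}\,g^{\,l}\,\Omega_{i,l}\Big\|_{\cY}\leq C^{N+1}\,N!\;(\aph+g)^{N+1}.}
\end{equation}
Moreover $\|\Omega_{i,l}\|_\cY\leq C^{i+l+1}(i+l)!$, and the second and third entries of $\Omega_{0,0}$ are $Q_*$ and $(D_*-\mu)^{-1}$.
\end{thm}

Two choices of $g$ are of particular interest. The first one is $g=\aph$, which amounts to multiplying the exchange term of the BDF model by $Z_3$. Then \eqref{main} is an expansion in $\aph$ alone, whose coefficients do not depend on $Z_3$. By \eqref{constants} we have $Z_3=1+\log(1-\kappa)+O(\aph)$. Hence all the cut-offs $\Lambda=e^{3\pi\kappa/2\aph}$ with $0<\kappa<1-1/e$ give the same series, and this theory is asymptotically renormalizable.

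The second choice is the BDF model itself, $g=\alpha=\aph/Z_3$. In this case
\begin{equation}\label{zeta}
Z_3^{-1}=\zeta(\kappa)+O(\alpha),\qquad \zeta(\kappa):=1-\log(1-\kappa),
\end{equation}
and every $0<\kappa<1$ is allowed. In the units where $c=1$, the bare coupling constant is $\alpha/c$, and $\frac2{3\pi}(\alpha/c)\log\Lambda\simeq\kappa/(1-\kappa)$ can be any positive number. The ground state has the expansion $\sum_{i,l}\aph^{\,i+l}Z_3^{-l}\Omega_{i,l}$. To all orders, the only trace of the cut-off is therefore the ratio $Z_3$ of the two coupling constants.

Could this trace be absorbed by better definitions of the physical mass and charge? To see that it cannot, we look at the dielectric function
$$\diel(k)=\frac{1+\alpha B_\Lambda(k)}{1+\alpha B_\Lambda}=1-\aph U_\Lambda(k).$$
To first order in $\nu$ we have $\widehat\rho_{\rm ph}=\widehat\nu/\diel$, so that $\diel$ measures the deviation from Coulomb's law. It does not depend on the normalization of charges and energies. Changing the renormalization conditions can only change the value of $\alpha$ and the unit in which $k$ is measured.

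\begin{thm}[Mass and charge renormalization do not suffice]\label{Thm:no}
Let $\diel_{\alpha,\kappa}$ be the dielectric function for $g=\alpha$ and $\Lambda=e^{3\pi\kappa/2\alpha}$, where $0<\kappa<1$ is fixed. As $\alpha\to0$, locally uniformly in $k$,
\begin{equation}\label{diel}
\diel_{\alpha,\kappa}(k)=1-\aph U_0(k)-\zeta(\kappa)\,\aph^2\,U_1(k)+O(\aph^3).
\end{equation}
Here $U_0$ is the Uehling multiplier, and $U_1$ is a continuous radial function, independent of $\kappa$, such that
\begin{equation}\label{U1}
U_1(k)=\frac2{9\pi^2}\log^2|k|+O(\log|k|)\qquad\text{as }|k|\to\infty .
\end{equation}
If $\kappa\neq\kappa'$, there are no positive sequences $\alpha_n,\alpha_n'\to0$ and no sequence $\lambda_n$ in a compact subset of $(0,\infty)$ such that
\begin{equation}\label{match}
\forall k\in\R^3,\qquad \diel_{\alpha_n,\kappa}(k)-\diel_{\alpha'_n,\kappa'}(\lambda_nk)=o(\alpha_n^2).
\end{equation}
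\end{thm}

Apart from \cite{GLS11}, the closest earlier work is that of Sok \cite{Sok}. For small $\alpha\log\Lambda$, he extended to the BDF model the charge renormalization formula of \cite{GLS09}. We borrow from him the idea of summing the ladder $(1-g\cL X)^{-1}$ first. He also found a nonrelativistic limit in which the direct term is screened and the exchange term is not. This is the leading order manifestation of the obstruction in Theorem~\ref{Thm:no}. As far as we know, no expansion to all orders with cut-off independent coefficients was available with the exchange term or with real electrons. For scalar fields, physicists have observed that the Hartree-Fock approximation resists the standard renormalization \cite{DS}, and that different channels require different counterterms \cite{BBRS}.

\begin{remark}
The one-electron levels are covered as well. If $\lambda\in(-1,1)$ is an eigenvalue of $D_*$, then $(\lambda-\mu)^{-1}$ is an eigenvalue of $(D_*-\mu)^{-1}$ above or below the essential spectrum. For $g=\aph$, the truncated series of the Green function is a self-adjoint polynomial in $\aph$. By Rellich's theorem and the min-max principle, the eigenvalues of $D$ close to $\lambda$ have cut-off independent expansions to all orders.
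\end{remark}

\begin{remark}
We ask less regularity of $\nu$ than \cite{GLS11}, and we estimate the density in $\cC$ rather than in $L^2\cap\cC$. Our physical mass is defined by \eqref{RC}, and not by the lowest energy in the sector of charge one as proposed in \cite{HLSS}.
\end{remark}

\begin{remark}
The gap condition on $\mu$ restricts us to closed shells. We do not treat point nuclei, nor electrons bound by a nucleus of fixed charge, for which $\mu\to1$ as $\aph\to0$.
\end{remark}

The proof of Theorem~\ref{Thm:main} does not estimate any diagram. We solve the renormalized equation for \emph{complex} coupling constants and establish two facts. First, $\Omega$ is holomorphic and bounded for $|\aph|,|g|\leq b/\log\Lambda$. Second,
\begin{equation}\label{univ}
\|\Omega(\aph,g,\Lambda)-\Omega(\aph,g,\Lambda')\|_\cY\leq C\Lambda^{-\delta}\qquad\text{for }\Lambda\leq\Lambda' .
\end{equation}
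The series and its remainder then come from Cauchy's inequalities. Comparing cut-offs under fixed renormalization conditions is a familiar idea in perturbation theory \cite{Pol}. Here \eqref{univ} holds for the exact solutions.

In Section~\ref{sec:eq} we derive the renormalized equation. Section~\ref{sec:prelim} contains the estimates on the free vacuum, on $U_\Lambda$ and on the nonlinear terms. The three theorems are deduced from them in Sections~\ref{sec:const}, \ref{sec:main} and \ref{sec:no}. The estimates themselves are proved in Appendices~\ref{app:free}, \ref{app:U} and \ref{app:F}.

\section{The renormalized equation}\label{sec:eq}

The algebra of this section does not use self-adjointness. We only need that $\cD=ES$, where $S^2=\Pi$ and $E(p)$ is a scalar such that $\inf_\bB\re E>|\mu|$.

Let $W$ be such that $\Pi W\Pi$ is bounded, and assume that $D=\cD-\Pi W\Pi$, acting on $\gH_\Lambda$, has no spectrum on the line $\mu+i\R$. Let $P$ be its Riesz projector for the half-plane $\re z<\mu$, and let $Q=P-\cP_-$. The relation $P^2=P$ reads $Q^2=\cP_+Q\cP_+-\cP_-Q\cP_-$. Hence $Q^2$ commutes with $S$, and
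$$Q-\cO Q=SQ^2 .$$
The relation $[D,P]=0$ reads $[\cD,Q]=\Pi\big([W,\cP_-]+[W,Q]\big)\Pi$. Its off-diagonal blocks give $\cO Q=\cL W+S\cL[W,Q]$. Adding the two formulas, we obtain the exact identity
\begin{equation}\label{quadratic}
Q=\cL W+\cN(W,Q),\qquad \cN(W,Q):=S\big(\cL[W,Q]+Q^2\big).
\end{equation}
We will see that $\cN(W,Q)$ is more regular than $Q$, which is why only the linear term needs a subtraction. We define
\begin{equation}\label{def:F}
Z=(1-g\cL X)^{-1}\cN(W,Q),\qquad F=\rho_Z .
\end{equation}

Since $S(p)$ is traceless, \eqref{free} shows that \eqref{SCF} corresponds to
$$W=\varrho\ast|x|^{-1}+gXQ,\qquad \varrho=\aph\rph=\alpha(\nu-\rho_Q).$$
The first of these relations, together with \eqref{def:B} and \eqref{quadratic}, gives $\widehat\rho_Q(k)=B_\Lambda(k)\widehat\varrho(k)+\widehat F(k)$. Denote by $\cU$ the multiplication by $U_\Lambda(k)$ in Fourier space. By \eqref{charge}, the second relation is then equivalent to
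\begin{equation}\label{ren}
\boxed{(1-\aph\,\cU)\rph+F=\nu .}
\end{equation}
The bare constant $\alpha$ has disappeared.

We write this as a fixed point problem for the pair $\xi=(\varrho,Y)$, where $Y$ stands for $gQ$. Given $\xi$, we let $W=\varrho\ast|x|^{-1}+XY$, and we denote by $Q(\xi)$, $F(\xi)$ and $G(\xi)=(D-\mu)^{-1}$ the corresponding objects. With $n=\nu_*+\aph\nu_0$, we put
\begin{equation}\label{def:Psi}
\Xi(\xi)=(1-\aph\,\cU)^{-1}\big(\cU n-F(\xi)\big),\qquad \Psi(\xi)=\big(n+\aph\Xi(\xi),\ gQ(\xi)\big).
\end{equation}
A fixed point of $\Psi$ provides a solution of \eqref{ren}, with $\rph-\nu=\Xi(\xi)$.

\section{Some preliminary results}\label{sec:prelim}

\subsubsection*{Notation}
We fix $0<\epsilon\leq1/2$ and $\tau=1/8$. We always assume that
\begin{equation}\label{adm}
g\in\C,\qquad |g|\leq a_1,\qquad \Lambda\geq2,\qquad \frac2{3\pi}|g|\log\Lambda\leq1-\epsilon,
\end{equation}
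where $a_1$ is small and may be decreased finitely many times. Primed objects refer to the same coupling constants and to a second cut-off $\Lambda'\geq\Lambda$, also satisfying \eqref{adm}. Constants never depend on $\aph$, $g$, $\Lambda$ or $\Lambda'$. Functions on $\bB$ are extended by zero. We let $S^0(p)=D^0(p)/\jb p$ and $A=|D^0|$, and we use the norms
$$\|Q\|_s=\|A^sQ\|_{\gS_2}+\|QA^s\|_{\gS_2},\qquad [Q]_s=\|A^sQA^s\|_{\gS_2}.$$
For $s\geq0$, the first one defines a space $\cH_s$, and $\|Q\|_s\leq2[Q]_s$. We put $\cX_s=\cC\times\cH_s$.

\subsection{The dressed free vacuum}

\begin{prop}\label{Prop:free}
Under \eqref{adm}, Equations \eqref{free} and \eqref{RC} have a solution $(c,m,v,w)$ such that $\cD=ES$, where $E$ is scalar and radial and $S^2=1$ on $\bB$. The functions $v,w,E,S$ are continuous. All these objects are holomorphic in $g$, and $c=1-\kappa+O(|g|)$. For $g\geq0$, this is the only solution of \eqref{free} and \eqref{RC} with continuous positive $v,w$. On $\bB$ we have $\re E(p)\geq\epsilon\jb p/2$ and
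\begin{gather}
E(p)=\jb p\Big(1-\frac{2g}{3\pi}\log\jb p+O(|g|)\Big),\label{E}\\
|S(p)-S^0(p)|\leq C|g|\jb p^{\tau-1},\qquad \|\nabla(S-S^0)\|_{L^2(\bB)}\leq C.\label{S}
\end{gather}
If $p,q\in\bB$, $|p|\geq1$ and $|p-q|\leq|p|/2$, then
\begin{equation}\label{holder}
|S(p)-S(q)|+\frac{|E(p)-E(q)|}{|p|}\leq C\Big(\frac{|p-q|}{|p|}\Big)^{1/2}.
\end{equation}
Finally, for all $p\in\R^3$ and $0\leq\theta\leq\tau$,
\begin{equation}\label{diffS}
|S-S'|(p)+\frac{|E-E'|(p)}{\jb p}\leq C\Big(\frac{\jb p}\Lambda\Big)^\theta,\qquad \|\nabla(S-S')\|_{L^2(\bB)}\leq C\Lambda^{-\tau}.
\end{equation}
\end{prop}

Gradients are taken in the interior of $\bB$. Note that $\cD$ is not a small perturbation of $D^0$: near the cut-off, $E(p)/\jb p$ is close to $1-\kappa$.

\subsection{The multiplier $U_\Lambda$}

\begin{prop}\label{Prop:U}
Under \eqref{adm}, $1-g\cL X$ is invertible on $\gS_2$. The function $B_\Lambda(k)$ is radial, continuous, holomorphic in $g$, and non-negative for real $g$. It vanishes for $|k|>2\Lambda$. Uniformly in $k\in\R^3$,
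\begin{equation}\label{LL}
U_\Lambda(k)=\frac2{3\pi}\int_1^{\min(\jb k,\Lambda)}\frac{dr}{r\big(1-\frac{2g}{3\pi}\log r\big)}+O(1).
\end{equation}
In particular $|U_\Lambda(k)|\leq C(1+\log\min(\jb k,\Lambda))$. For $0<\sigma\leq\tau$,
\begin{equation}\label{diffU}
|U_\Lambda(k)-U_{\Lambda'}(k)|\leq C_\sigma\jb k^\sigma\Lambda^{-\sigma/4}.
\end{equation}
\end{prop}

Thus a single subtraction at $k=0$ renormalizes the whole sum of ladder diagrams.

\subsection{The nonlinear terms}

\begin{prop}\label{Prop:F}
Let $\nu_*$ and $\mu$ be as in Theorem~\ref{Thm:main}, and let $\xi_*=(\nu_*,0)$. There are $r_0,a_1,\Lambda_0>0$ such that the following holds under \eqref{adm}, for $\Lambda\geq\Lambda_0$ and $s\in\{1/3,2/5\}$. If $\|\xi-\xi_*\|_{\cX_s}<2r_0$, then $\inf_\bB\re E>|\mu|$, the operator $D$ has no spectrum on $\mu+i\R$, and
\begin{equation}\label{bounds}
\|Q(\xi)\|_s+\|F(\xi)\|_{\cC_{1/6}}+\|AG(\xi)\|\leq C .
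\end{equation}
These three maps are holomorphic in $(\xi,g)$. When $s=2/5$, we also have $\|Q(\xi)^2\|_{3/5}\leq C$ and
\begin{equation}\label{diffF}
\|Q(\xi)-Q'(\xi)\|_{1/3}+\|F(\xi)-F'(\xi)\|_{\cC}+\|G(\xi)-G'(\xi)\|\leq C\Lambda^{-1/15}.
\end{equation}
For all $\xi\in\cX_{1/3}$, we have $\|A^{-1/3}WA^{-1/3}\|\leq C\|\xi\|_{\cX_{1/3}}$. Finally, for $g=0$ and $\Lambda\to\infty$, the operators $Q(\xi_*)$ and $G(\xi_*)$ tend in norm to $Q_*$ and $(D_*-\mu)^{-1}$.
\end{prop}

The exponents $s$ are below the value $1/2$ of the energy space, at which the linear term $\cL V$ diverges. They are above $1/4$, and this suffices to control the density of the quadratic terms in \eqref{quadratic}.

\section{Proof of Theorem \ref{Thm:const}}\label{sec:const}

The existence and uniqueness of $(c,m)$ and the estimate on $c$ are contained in Proposition~\ref{Prop:free}. The statements on $B_\Lambda$ follow from Proposition~\ref{Prop:U}, since $U_\Lambda(k)=B_\Lambda$ for $|k|>2\Lambda$.

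To identify the minimizer of $\cT$, we use the argument of \cite{BBHS}. If $-\cP_-\leq\gamma(p)\leq\cP_+$, then $\gamma^2\leq\cP_+\gamma\cP_+-\cP_-\gamma\cP_-$. Kato's inequality $|x|^{-1}\leq\frac\pi2|\nabla|$ gives
$$\cT\Big(\gamma-\frac S2\Big)-\cT\Big(-\frac S2\Big)=\int_\bB\tr_{\C^4}\Big(\cD\gamma-\frac g2\gamma X\gamma\Big)\geq\int_\bB\Big(E-\frac{\pi g}4|p|\Big)\tr_{\C^4}\gamma^2 .$$
For small $g$ this is positive unless $\gamma=0$. Hence $-S/2$ is the unique minimizer, whatever the sign of $m$.

Suppose that $m=0$. Conjugation by the matrix $i\alpha_1\alpha_2\alpha_3$ fixes $\alp$ and reverses $\beta$, so it leaves $\cT$ invariant. It does not fix $S$, since $S$ is continuous and $S(0)=\beta$. This contradicts uniqueness. As $m$ is continuous in $g$ and equals $1$ at $g=0$, it is positive.\qed

\section{Proof of Theorem \ref{Thm:main}}\label{sec:main}

We may assume that $\sigma\leq\tau$. We call $(\aph,g,\Lambda)\in\C^2\times[\Lambda_0,\infty)$ \emph{admissible} if \eqref{adm} holds and
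$$a:=|\aph|+|g|\leq a_2,\qquad \inf_k|1-\aph U_\Lambda(k)|\geq\epsilon .$$
The proof rests on three lemmas. The first one solves the equation and compares two cut-offs. In its statement, the Coulomb product is extended bilinearly to complex densities.

\begin{lemma}\label{Lem:fixed}
Let $a_2$ be small enough. For admissible parameters, $\Psi$ has a unique fixed point $\xi$ such that $\|\xi-\xi_*\|_{\cX_{2/5}}\leq r_0$. Set $\Phi=(\Xi,Q,G,I)$, evaluated at this point, where
\begin{equation}\label{def:I}
I=\frac12\langle\Xi,n\rangle_\cC+\frac12\tr(WSQ^2)-\tr(WQ^3)+\tr(Q^2EQ^2).
\end{equation}
Then $\Phi$ is holomorphic in $(\aph,g)$ in the interior of the admissible set, and $\|\Phi\|_\cY\leq C$. There is $\delta>0$ such that, if the parameters are admissible for both $\Lambda\leq\Lambda'$,
\begin{equation}\label{diffPhi}
\|\Phi-\Phi'\|_\cY\leq C\Lambda^{-\delta}.
\end{equation}
\end{lemma}

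The second lemma identifies this solution with the ground state.

\begin{lemma}\label{Lem:min}
Let $a_2$ be small enough. For admissible parameters with $\aph>0$, $g\geq0$ and $Z_3>0$, the operator $Q$ of Lemma~\ref{Lem:fixed} solves \eqref{SCF}. It is the unique minimizer of $\cE^\nu-\mu\tr_{\cP_-}$ on $\cK$, and $\Phi=\Omega$.
\end{lemma}

The third lemma extracts the series.

\begin{lemma}\label{Lem:series}
For $j\geq j_0\geq1$, let $\Phi_j$ be holomorphic near $\Delta_j=\{z\in\C^2:|z_1|,|z_2|\leq b/j\}$, with values in a Banach space. Assume that $\|\Phi_j-\Phi_{j-1}\|\leq C_0e^{-\delta j}$ on $\Delta_j$ for $j>j_0$. Then the Taylor coefficients of $\Phi_j$ at $0$ have limits $\Omega_{i,l}$, and $\|\Omega_{i,l}\|\leq C^{i+l+1}(i+l)!$. If $|z_1|,|z_2|\leq a$ and $J:=\lfloor b/2a\rfloor\geq j_0$, then for all $N\geq0$
$$\Big\|\Phi_J(z)-\sum_{i+l\leq N}z_1^iz_2^l\,\Omega_{i,l}\Big\|+e^{-\delta J}\leq C^{N+1}N!\,a^{N+1}.$$
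\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $\Lambda_j=e^j$. Since $|U_{\Lambda_j}|\leq Cj$, we can choose $b$ small and $j_0$ large so that all triples with $|\aph|,|g|\leq2b/j$ and $\Lambda=\Lambda_j$, $j\geq j_0$, are admissible. By Lemma~\ref{Lem:fixed}, Lemma~\ref{Lem:series} applies to $\Phi_j=\Phi(\cdot,\cdot,\Lambda_j)$. This defines the $\Omega_{i,l}$. They do not depend on $\epsilon$, because the germs of the $\Phi_j$ at the origin do not. At the origin $\xi=\xi_*$, so the last statement of Proposition~\ref{Prop:F} identifies the second and third entries of $\Omega_{0,0}$.

Assume now \eqref{regime}. From $\epsilon\leq\aph B_\Lambda\leq Ca\log\Lambda$ we get
\begin{equation}\label{large}
\Lambda\geq e^{\epsilon/(Ca)}.
\end{equation}
Moreover $1-\aph U_\Lambda(k)=Z_3+\aph B_\Lambda(k)\geq\epsilon$. Hence the parameters are admissible when $a_0$ is small, and Lemma~\ref{Lem:min} applies. The triple $(\aph,g,\Lambda_J)$ is admissible too, and \eqref{diffPhi} gives
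$$\|\Omega(\aph,g,\Lambda)-\Phi_J(\aph,g)\|_\cY\leq C\big(\Lambda^{-\delta}+e^{-\delta J}\big).$$
By \eqref{large} and the inequality $e^{-t}\leq(N+1)!\,t^{-N-1}$, we have $\Lambda^{-\delta}\leq C^{N+1}N!\,a^{N+1}$. Now \eqref{main} follows from Lemma~\ref{Lem:series}.

It remains to compute the charge. If two orthogonal projectors differ by a Hilbert-Schmidt operator, the generalized trace of their difference is an integer \cite[Lemma 2]{HLS05}. So $\tr_{\cP_-}Q=\tr(SQ^2)$ is an integer. As $a\to0$ under \eqref{regime}, $Q\to Q_*$ in $\gS_2$ by \eqref{main}, and $S\to S^0$ strongly by \eqref{S} and \eqref{large}. Hence this integer equals $\tr(S^0Q_*^2)=N_{\rm el}$ when $a_0$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:fixed}]
Let $s\in\{1/3,2/5\}$. By \eqref{bounds} and Cauchy's inequalities, $Q$, $F$ and $G$ are Lipschitz on the ball $\|\xi-\xi_*\|_{\cX_s}\leq r_0$, with uniform constants. Also $\|\cU n\|_\cC\leq C\|n\|_{\cC_\sigma}$. On this ball we therefore have $\|\Psi(\xi)-\xi_*\|_{\cX_s}\leq Ca$, and the Lipschitz constant of $\Psi$ is at most $Ca$. For small $a_2$, $\Psi$ is a contraction of ratio $1/2$ on both balls. The fixed point is the uniform limit of the iterates of $\xi_*$, so it is holomorphic.

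To compare two cut-offs, we use that
$$\frac{U_\Lambda}{1-\aph U_\Lambda}-\frac{U_{\Lambda'}}{1-\aph U_{\Lambda'}}=\frac{U_\Lambda-U_{\Lambda'}}{(1-\aph U_\Lambda)(1-\aph U_{\Lambda'})},$$
and that the difference of the multipliers $(1-\aph U)^{-1}$ is $\aph$ times this quantity. Since $n$ and $F'(\xi')$ are bounded in $\cC_\sigma$, \eqref{diffU} and \eqref{diffF} give
$$\|\Xi(\xi')-\Xi'(\xi')\|_\cC+\|\Psi(\xi')-\Psi'(\xi')\|_{\cX_{1/3}}\leq C\Lambda^{-\sigma/4}.$$
The contraction property in $\cX_{1/3}$ yields $\|\xi-\xi'\|_{\cX_{1/3}}\leq C\Lambda^{-\sigma/4}$. Evaluating each object at its own fixed point, we deduce that
$$\|\Xi-\Xi'\|_\cC+\|Q-Q'\|_{1/3}+\|G-G'\|+\|A^{-1/3}(W-W')A^{-1/3}\|\leq C\Lambda^{-\sigma/4}.$$

We finally consider $I$. The operators $A^{1/3}SQ^2A^{1/3}$ and $A^{1/3}Q^3A^{1/3}$ are bounded in $\gS_1$. They differ from their primed versions by $O(\Lambda^{-\sigma/4})$ in $\gS_1$; for the factor $S-S'$ we use \eqref{diffS} with $\theta=1/15$ and the bound on $\|Q\|_{2/5}$. This takes care of the first three terms in \eqref{def:I}. The last term is bounded because $\|Q^2\|_{3/5}\leq C$. Interpolating this bound with $\|Q^2-Q'^2\|_0\leq C\Lambda^{-\sigma/4}$, we find $\|Q^2-Q'^2\|_{1/2}\leq C\Lambda^{-\sigma/24}$. By \eqref{diffS}, $|\tr(Q^2(E-E')Q^2)|\leq C\Lambda^{-\tau}\|Q^2\|^2_{3/5}$. This proves \eqref{diffPhi} with $\delta=\sigma/24$.
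\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:min}]
For real parameters, $\cL$ and $X$ preserve self-adjointness, and $U_\Lambda$ is real and even. Since $\cN=Q-\cL W$, the map $\Psi$ preserves the pairs with $\varrho$ real and $Y$ self-adjoint. Thus $D$ is self-adjoint at the fixed point, and $P=\cP_-+Q$ solves \eqref{SCF} by Section~\ref{sec:eq}. In particular $Q\in\cK$.

We follow the stability argument of \cite{BBHS} and \cite[Theorem 2]{HLS05}. As $P-\cP_-\in\gS_2$, an operator is $P$-trace class if and only if it is $\cP_-$-trace class, and the two traces coincide \cite[Lemma 1]{HLS05}. For such an operator $\gamma$ and $V=\varrho\ast|x|^{-1}$, we have $\langle\varrho,\rho_\gamma\rangle_\cC=\tr_{\cP_-}(\Pi V\gamma)$. Indeed, this is clear when $V$ is a Schwartz function. It extends by density because, at fixed $\Lambda$, the norms $\|\Pi V\Pi\|$ and $\|\cO V\|_{\gS_2}$ are controlled by $\|\varrho\|_\cC$ (see \eqref{W6} and \eqref{LW}).

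Let $Q+\gamma\in\cK$, so that $-P\leq\gamma\leq\Pi-P$. Expanding the energy and arguing as in Section~\ref{sec:const}, we get
\begin{align*}
\cE^\nu(Q+\gamma)-\cE^\nu(Q)-\mu\tr_{\cP_-}\gamma&=\tr_P\big((D-\mu)\gamma\big)+\frac\alpha2\|\rho_\gamma\|_\cC^2-\frac g2\tr(\gamma X\gamma)\\
&\geq\tr\Big(\Big(|D-\mu|-\frac{\pi g}4A\Big)\gamma^2\Big).
\end{align*}
The bound $\|AG\|\leq C$ and the monotonicity of the square root give $|D-\mu|\geq A/C$ on $\gH_\Lambda$. For small $g$, the right side is therefore positive unless $\gamma=0$.

It remains to check that $I$ is the last entry of \eqref{def:Omega}. Since $\varrho=\alpha(\nu-\rho_Q)$, this entry is equal to
$$\frac12\langle\rph-\nu,\aph\nu\rangle_\cC+\frac12\tr_{\cP_-}(\cD Q)+\frac12\tr_P(DQ).$$
The diagonal part of $Q$ is $SQ^2$ with respect to $\cP_-$, and $(2P-\Pi)Q^2=(2Q-S)Q^2$ with respect to $P$. So the last two terms add up to $\frac12\tr(WSQ^2)+\tr(DQ^3)$. As $Q^2$ commutes with $S$, we have $\tr(\cD Q^3)=\tr(\cD SQ^4)=\tr(Q^2EQ^2)$, and we obtain \eqref{def:I}.
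\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:series}]
Put $d_{j_0}=\Phi_{j_0}$ and $d_j=\Phi_j-\Phi_{j-1}$ for $j>j_0$. The Taylor coefficients of $d_j$ of degree $r$ are bounded by $Ce^{-\delta j}(j/b)^r$. Since
\begin{equation}\label{sum}
\sum_{j\geq1}e^{-\delta j}j^r\leq C^{r+1}r!,
\end{equation}
they are summable in $j$, and their sums $\Omega_{i,l}$ satisfy the stated bound.

The homogeneous part of degree $r$ of $d_j(z)$ is bounded by $Ce^{-\delta j}t_j^r$, where $t_j=aj/b$. The difference to be estimated consists of the parts of degree $r>N$ for $j\leq J$, and of the parts of degree $r\leq N$ for $j>J$. In the first case $t_j\leq1/2$ and $\sum_{r>N}t_j^r\leq2t_j^{N+1}$. In the second case $t_j>1/2$ and $\sum_{r\leq N}t_j^r\leq2(2t_j)^{N+1}$. We conclude by \eqref{sum}. The term $e^{-\delta J}\leq Ce^{-\delta b/2a}$ obeys the same bound.
\end{proof}

\section{Proof of Theorem \ref{Thm:no}}\label{sec:no}

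By Proposition~\ref{Prop:U} with $\sigma=\tau$, Lemma~\ref{Lem:series} applies to the maps $g\mapsto\jb k^{-\tau}U_{\Lambda_j}(k)$, with values in the bounded continuous functions. Let $\jb k^{-\tau}U_0$ and $\jb k^{-\tau}U_1$ be the first two limiting coefficients. Comparing $\Lambda=e^{3\pi\kappa/2\alpha}$ with $\Lambda_J$ by \eqref{diffU}, we obtain
$$|U_\Lambda(k)-U_0(k)-\alpha U_1(k)|\leq C\jb k^\tau\alpha^2 .$$
Together with \eqref{zeta}, this gives \eqref{diel}. For $g=0$, $U_\Lambda$ coincides on $|k|\leq2\Lambda$ with the function studied in \cite{GLS11}, so $U_0$ is the Uehling multiplier
$$U_0(r)=\frac{r^2}{4\pi}\int_0^1\frac{z^2-z^4/3}{1+r^2(1-z^2)/4}\,dz,\qquad r=|k|.$$
It is smooth and strictly increasing. As $r\to\infty$, we have $U_0(r)\sim\frac2{3\pi}\log r$ and $r\partial_rU_0(r)\to\frac2{3\pi}$ \cite[Lemma A.1]{GLS11}.

Let $U_{1,j}$ be the derivative of $U_{\Lambda_j}$ at $g=0$. We apply Cauchy's inequality to \eqref{LL} and \eqref{diffU} on a disc of radius $b/(j+1)$. If $e^j\geq\jb k$, this gives
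$$\Big|U_{1,j}(k)-\frac2{9\pi^2}\log^2\jb k\Big|\leq Cj,\qquad |U_{1,j+1}(k)-U_{1,j}(k)|\leq Cj\jb k^\tau e^{-\tau j/4}.$$
Summing from $j=\lceil4\log\jb k\rceil$ to infinity proves \eqref{U1}.

Assume now that \eqref{match} holds, and let $a_n,a_n'$ be the corresponding physical coupling constants. For $r>0$, \eqref{diel} gives $a_nU_0(r)\sim a_n'U_0(\lambda_nr)$. Along a subsequence, $\lambda_n\to\lambda$ and $a_n'/a_n\to t\in(0,\infty)$, with $U_0(r)=tU_0(\lambda r)$ for all $r$. Letting $r\to\infty$ shows that $t=1$, and then $\lambda=1$ by strict monotonicity. At the next order, \eqref{diel} and \eqref{match} give, for every $r>0$,
$$\frac{a_n-a_n'}{a_n^2}\,U_0(r)+\frac{a_n'(1-\lambda_n)}{a_n^2}\,\big(r\partial_rU_0(r)+o(1)\big)\longrightarrow\big(\zeta(\kappa')-\zeta(\kappa)\big)U_1(r).$$
The functions $U_0$ and $r\partial_rU_0$ are linearly independent. Evaluating at two suitable radii, we see that both coefficients on the left converge. The right side is thus a linear combination of $U_0$ and $r\partial_rU_0$, and it is $O(\log r)$ at infinity. By \eqref{U1}, this forces $\zeta(\kappa)=\zeta(\kappa')$, that is, $\kappa=\kappa'$.\qed

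\appendix

\section{Proof of Proposition \ref{Prop:free}}\label{app:free}

Write $S(p)=\big(f_1(r)\,\alp\cdot p+f_0(r)\beta\big)/r$ with $r=|p|$, and extend $f_0,f_1$ by zero for $r>\Lambda$. After integration over the angles, \eqref{free} becomes
\begin{equation}\label{radial}
v(r)=c+g\int_0^\infty k_1\Big(\frac rt\Big)f_1(t)\frac{dt}t,\qquad w(r)=m+g\int_0^\infty k_0\Big(\frac rt\Big)f_0(t)\frac{dt}t,
\end{equation}
where
$$k_0(x)=\frac1{2\pi x}\log\Big|\frac{1+x}{1-x}\Big|,\qquad k_1(x)=\frac1{2\pi x^2}\Big(\frac{1+x^2}{2x}\log\Big|\frac{1+x}{1-x}\Big|-1\Big).$$
We have $k_0(0)=1/\pi$ and $k_1(0)=2/(3\pi)$. Moreover $k_i(x)-k_i(0)=O(x^2)$ at zero and $k_i(x)=O(x^{-2})$ at infinity, with the same bounds for $x\partial_xk_i$. Define
$$K_if(r)=\int_0^\infty\Big(k_i\Big(\frac rt\Big)-k_i(0)\Big)f(t)\frac{dt}t,\qquad N_r(u)^2=\int_r^{2r}|t\,\partial_tu|^2\frac{dt}t .$$
The last integral is restricted to the set where $u$ is defined.

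\begin{lemma}\label{Lem:K}
Let $|b|\leq1$, $|f(t)|\leq\jb t^b$ and $f(t)=O(t)$ at zero. Then $K_if$ is continuous on $[0,\infty)$, it vanishes at $0$, and
$$\Big|K_if(r)+k_i(0)\int_0^rf(t)\frac{dt}t\Big|+N_r(K_if)\leq C\jb r^b$$
with a universal constant $C$.
\end{lemma}

\begin{proof}
The expression in the first term is $\int\tilde k_i(r/t)f(t)\,dt/t$, with $\tilde k_i=k_i-k_i(0)\1_{(0,1)}$. This kernel is integrable against $\max(x,1/x)\,dx/x$, and $\jb t^b\leq\jb r^b\max(r/t,t/r)$. This gives the first bound. Since $f(t)/t$ is bounded, it also gives $K_if(r)=O(r)$.

In the variable $\log r$, the function $r\partial_rK_if$ is the convolution of $f$ with the distributional derivative of $y\mapsto k_i(e^y)$. This derivative is the sum of $-\frac1{2\pi}\,{\rm p.v.}\,(\1_{|y|<1}/y)$ and of a function which is integrable against $e^{|y|}$. The first kernel is supported in $[-1,1]$ and defines a bounded operator on $L^2(\R)$. For the second one we use Minkowski's inequality. This proves the bound on $N_r$, and hence the continuity for $r>0$.
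\end{proof}

In particular, if $|f(t)|\leq t\jb t^{b-1}$, then $|K_if(r)|\leq C_b\jb r^b$ when $0<b\leq1$, and $|K_if|\leq C$ when $b=-1$.

\setcounter{step}{0}
\begin{step}
Construction of the solution.
\end{step}

Equations \eqref{radial} and \eqref{RC} are equivalent to
\begin{gather}
v=1+gK_1f_1,\qquad w=1+gK_0f_0,\label{vw}\\
c=1-\frac{2g}{3\pi}\int_0^\Lambda f_1\frac{dt}t,\qquad m=1-\frac g\pi\int_0^\Lambda f_0\frac{dt}t .\label{cm}
\end{gather}
We take $M=w/v$ as the unknown, in the set $\mathcal M$ of continuous complex functions on $[0,\Lambda]$ such that $|M(r)-1|\leq\jb r^\tau/4$. For such $M$ we have $|r^2+M^2-\jb r^2|\leq\frac9{16}\jb r^2$. So the principal root $e_M=\sqrt{r^2+M^2}$ is well defined, and $|e_M|$ is comparable to $\jb r$. On $[0,\Lambda]$ we put
$$f_1=r/e_M,\qquad f_0=rM/e_M,$$
and we define $v,w$ by \eqref{vw}. We have $\partial_Mf_1=-rM/e_M^3$ and $\partial_Mf_0=r^3/e_M^3$. Hence, if two elements of $\mathcal M$ differ by at most $d\jb r^b$ with $b\in\{\tau,2\tau\}$, the corresponding differences of $f_1$ and $f_0$ satisfy
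\begin{equation}\label{df}
|\Delta f_1|\leq Cd\,r\jb r^{-2},\qquad |\Delta f_0|\leq Cd\,r\jb r^{b-1}.
\end{equation}
Comparing with $M=1$, for which $f_0=f_1=r/\jb r$, we deduce from Lemma~\ref{Lem:K} that
\begin{equation}\label{v}
v(r)=1-\frac{2g}{3\pi}\log\jb r+O(|g|),\qquad |w(r)-1|\leq C|g|\jb r^\tau
\end{equation}
on $[0,\Lambda]$. By \eqref{adm}, $\re v\geq3\epsilon/4$ for small $a_1$. It follows that $|w/v-1|\leq C|g|\jb r^\tau$.

With $b=\tau$, \eqref{df} also gives $|\Delta v|\leq C|g|d$ and $|\Delta w|\leq C|g|d\jb r^\tau$. So $M\mapsto w/v$ is a contraction of $\mathcal M$ for the norm $\sup_r\jb r^{-\tau}|M(r)|$. Note that no smallness of $|g|\log\Lambda$ is needed. The fixed point is holomorphic in $g$, real for real $g$, and satisfies $|M-1|\leq C|g|\jb r^\tau$. We obtain a solution by setting
$$E=ve_M,\qquad S(p)=\Sigma\big(p,M(|p|)\big),\qquad \Sigma(p,M):=\frac{\alp\cdot p+M\beta}{\sqrt{|p|^2+M^2}} .$$
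The estimate on $c$ follows from \eqref{cm} and \eqref{df}. Since $e_M=\jb r(1+O(|g|))$, \eqref{v} implies \eqref{E} and the lower bound on $\re E$.

\begin{step}
Positivity and uniqueness for $g\geq0$.
\end{step}

We already know that $v>0$. The argument of Section~\ref{sec:const} uses only Step 1, and shows that $m>0$ for all allowed $g\geq0$. At $g=0$ we have $w=1$. As long as $w\geq0$, we have $f_0\geq0$, and then $w\geq m>0$ by \eqref{radial}. By continuity in $g$, $w$ stays positive.

Conversely, consider any solution with continuous positive $v,w$ satisfying \eqref{RC}, and let $M=w/v$. Then \eqref{vw} holds, with $0\leq f_1\leq1$ and $0\leq f_0\leq\min(r,M)$. Lemma~\ref{Lem:K} gives $v\leq1+Cg$ and $|w-1|\leq Cg\jb r$. Hence $M\geq1/2$ on $[0,1]$, and $\int_0^rf_1\,dt/t\leq\log\jb r+C$. It follows that $v\geq\epsilon/2$ and $|v-1|\leq Cg\jb r^\tau$. With $d=\sup_r w(r)\jb r^{-\tau}$, we now have $f_0\leq C(1+d)r\jb r^{\tau-1}$, so that $|w-1|\leq Cg(1+d)\jb r^\tau$. For small $g$ this implies $d\leq2$ and $M\in\mathcal M$. So $M$ is the fixed point of Step 1.

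\begin{step}
Regularity and dependence on the cut-off.
\end{step}

Lemma~\ref{Lem:K} and the formula $\partial_rM=(\partial_rw-M\partial_rv)/v$ give
\begin{equation}\label{NM}
N_r(v)\leq C,\qquad N_r(w)+N_r(M)\leq C\jb r^\tau .
\end{equation}
Let $d=\sup_{r\leq\Lambda}\jb r^{-2\tau}|M-M'|$. We use \eqref{df} with $b=2\tau$ for $t\leq\Lambda$, and the bounds $|f_1'|\leq C$ and $|f_0'|\leq C\jb t^\tau$ for $t>\Lambda$. For all $t$, this yields
$$|f_1-f_1'|\leq C(d+\Lambda^{-\tau})\,t\jb t^{\tau-1},\qquad |f_0-f_0'|\leq C(d+\Lambda^{-\tau})\,t\jb t^{2\tau-1}.$$
By Lemma~\ref{Lem:K}, $d\leq C|g|(d+\Lambda^{-\tau})$, whence $d\leq\Lambda^{-\tau}$. Using the lemma and the formula for $\partial_rM$ once more, we obtain on $[0,\Lambda]$
\begin{equation}\label{dM}
|v-v'|+N_r(v-v')\leq C\Lambda^{-\tau}\jb r^\tau,\qquad |M-M'|+N_r(M-M')\leq C\Lambda^{-\tau}\jb r^{2\tau}.
\end{equation}

On the set $|M-1|\leq\jb p^\tau/4$, the derivatives of $\Sigma$ of order $i\leq2$ in $(p,M)$ are $O(\jb p^{-i})$. This gives the pointwise bounds in \eqref{S} and \eqref{diffS}, the latter being trivial outside $\bB$. The bound \eqref{holder} follows from \eqref{NM} and the Cauchy-Schwarz inequality. Finally,
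\begin{align*}
|\nabla(S-S^0)|&\leq C\jb r^{\tau-2}+C\jb r^{-1}|\partial_rM|,\\
|\nabla(S-S')|&\leq C\Lambda^{-\tau}\jb r^{2\tau-2}(1+|\partial_rM|)+C\jb r^{-1}|\partial_r(M-M')| .
\end{align*}
The function $\jb p^{2\tau-2}$ belongs to $L^2(\R^3)$, and
$$\int_\bB\jb p^{-2}|\partial_ru|^2\,dp\leq C\sum_{r\in2^{\mathbb Z}}r\jb r^{-2}N_r(u)^2 .$$
Since $4\tau<1$, the two gradient bounds follow from \eqref{NM} and \eqref{dM}. The origin is a removable point because $S$ is bounded.\qed

\section{Proof of Proposition \ref{Prop:U}}\label{app:U}

The operators $\cL$ and $X$ preserve the momentum transfer $k=p-q$. We fix $k=|k|\omega$ and regard kernels as matrix-valued functions of $p$. We write $q=p-k$ and $\Theta=\jb p+\jb q$.

\setcounter{step}{0}
\begin{step}
Pointwise estimates.
\end{step}

At fixed $k$, $\cL$ acts through the linear map on $4\times4$ matrices
$$\ell_k(p)z=\frac{\cP_+(p)z\cP_-(q)+\cP_-(p)z\cP_+(q)}{E(p)+E(q)},$$
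which vanishes unless $p,q\in\bB$. For $0\leq\theta\leq\tau$, Proposition~\ref{Prop:free} gives
\begin{equation}\label{ell}
|\ell_k|\leq C\Theta^{-1},\qquad |\ell_k-\ell_k'|\leq C(\Theta/\Lambda)^\theta\,\Theta^{-1}.
\end{equation}
By Hardy's inequality, $\jb p^{-1}X$ is bounded on $L^2$. So $\ell_kX$ is uniformly bounded on $L^2$, and $1-g\cL X$ is invertible on $\gS_2$ for small $a_1$.

For a multiplication operator $V$, the kernels of $\cO V$ and $\cL V$ are $(2\pi)^{-3/2}|k|\widehat V(k)$ times, respectively,
$$u_k(p)=\frac{S(p)\big(S(p)-S(q)\big)}{2|k|}\1_\bB(p)\1_\bB(q)\qquad\text{and}\qquad y_k(p)=\frac{u_k(p)}{E(p)+E(q)} .$$
For $k=0$ we keep the direction $\omega$, and set $u_0=\frac12S\,(\omega\cdot\nabla S)\1_\bB$ and $y_0=u_0/(2E)$. We claim that there are functions $h_k\geq0$, uniformly bounded in $L^2(\R^3)$, such that
\begin{equation}\label{uy}
\begin{aligned}
|u_k|+\Theta|y_k|&\leq C(\Theta^{-1}+h_k),\\
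|u_k-u_k'|+\Theta|y_k-y_k'|&\leq C(\Theta/\Lambda)^\theta(\Theta^{-1}+h_k).
\end{aligned}
\end{equation}
Indeed, $|S^0(p)-S^0(q)|\leq C|k|/\Theta$. Let $h_k$ be the sum of the moduli of the difference quotients of $S-S^0$ and $\Lambda^\tau(S-S')$ on $\bB$, and of $S'-S^0$ on $\bB'$. Since balls are convex, \eqref{S} and \eqref{diffS} bound $h_k$ in $L^2$. This proves the first line, and also the second one when $p,q\in\bB$. Otherwise $\Theta\geq\Lambda$, and the second line follows from the first one for $\Lambda'$.

\begin{step}
Summation of the ladder.
\end{step}

For $j\geq0$, let $\cA_j=\{2^j\leq\jb p<2^{j+1}\}$, and put $|f|_b=\sup_j2^{jb}\|f\|_{L^2(\cA_j)}$. We have
$$\|X(\1_{\cA_i}f)\|_{L^6(\cA_j)}\leq C\min\big(2^{(j-i)/2},2^{3(i-j)/2}\big)\|f\|_{L^2(\cA_i)} .$$
For $|i-j|\leq2$ this is the Hardy-Littlewood-Sobolev inequality. In the other cases the kernel is at most $C4^{-\max(i,j)}$, and we use H\"older's inequality. Summing over $i$, we find for any multiplier $\ell$
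\begin{equation}\label{ladder}
\|\ell Xf\|_{L^2(\cA_j)}\leq C_b\,2^{-jb}\|\ell\|_{L^3(\cA_j)}|f|_b,\qquad -\tfrac12<b<\tfrac32 .
\end{equation}
By \eqref{ell}, $\|\ell_k\|_{L^3(\cA_j)}\leq C$. For small $a_1$, the operator $(1-g\ell_kX)^{-1}$ is thus uniformly bounded for the norms $|\cdot|_b$ with $0\leq b\leq1$. Let $\psi_k=(1-g\ell_kX)^{-1}y_k$. By \eqref{uy},
\begin{equation}\label{psi}
|u_k|_{-1/2}+|\psi_k|_{1/2}\leq C,\qquad |\psi_k-y_k|_{1/2}\leq C|g| .
\end{equation}

Since $\widehat\rho_Q(k)=(2\pi)^{-3/2}\int\tr_{\C^4}\widehat Q(p,p-k)\,dp$, the definition \eqref{def:B} means that $B_\Lambda(k)=(2\pi^2|k|)^{-1}\int\tr_{\C^4}\psi_k$. The matrix $\psi_k(p)$ is in the range of $\ell_k(p)$. By cyclicity of the trace, $\tr_{\C^4}\psi_k=|k|\tr_{\C^4}(\tilde u_k\psi_k)$, where $\tilde u_k=S(p)u_kS(p)$. Therefore
\begin{equation}\label{bj}
B_\Lambda(k)=\sum_{j\geq0}b_j(k),\qquad b_j(k)=\frac1{2\pi^2}\int_{\cA_j}\tr_{\C^4}(\tilde u_k\psi_k)\,dp,\qquad |b_j(k)|\leq C .
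\end{equation}
Only $O(\log\Lambda)$ terms are non-zero.

The function $B_\Lambda(k)$ vanishes for $|k|>2\Lambda$, and it is radial by the rotation covariance of $\cD$. At fixed $\Lambda$ and $\omega$, the map $|k|\mapsto(u_k,y_k,\ell_k)$ is continuous from $[0,\infty)$ to $L^2\times L^2\times L^3$, because $S\in H^1(\bB)$ and $S,E$ are continuous on $\bB$. Hence $B_\Lambda(k)$ is continuous, and \eqref{bj} holds at $k=0$. It is holomorphic in $g$ for $k\neq0$, and for $k=0$ by bounded convergence. For real $g$, we have $\ell_k\geq0$, and $\ell_k^{1/2}X\ell_k^{1/2}$ is uniformly bounded by Kato's inequality. Hence
$$2\pi^2|k|^2B_\Lambda(k)=\Big\langle\ell_k^{1/2}\1,\big(1-g\ell_k^{1/2}X\ell_k^{1/2}\big)^{-1}\ell_k^{1/2}\1\Big\rangle_{L^2}\geq0,$$
where $\1$ is the identity matrix.

\begin{step}
We have
\begin{equation}\label{bjk}
|b_j(k)-b_j(0)|\leq C\big(2^{-j}\jb k\big)^{1/3},\qquad |b_j(k)-b_j'(k)|\leq C\big(2^j\jb k/\Lambda\big)^\tau .
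\end{equation}
\end{step}

We first show that
\begin{equation}\label{three}
2^{-j/2}\|u_k-u_0\|_{L^2(\cA_j)}+2^{j/2}\|y_k-y_0\|_{L^2(\cA_j)}+\|\ell_k-\ell_0\|_{L^3(\cA_j)}\leq C\big(2^{-j}\jb k\big)^{1/3}.
\end{equation}
If $2^j\leq4\jb k$, this follows from \eqref{ell} and \eqref{uy}. Otherwise $|p|\geq2\jb k$ on $\cA_j$. The set of points $p\in\cA_j\cap\bB$ for which $q\notin\bB$ has measure at most $C|k|4^j$. By \eqref{ell} and \eqref{uy}, its contribution satisfies \eqref{three}. When $p,q\in\bB$, Taylor's formula for $S^0$ and \eqref{holder} give
\begin{gather*}
|u_k-u_0|\leq C(|k|4^{-j}+h_k+h_0),\\
|\ell_k-\ell_0|+\Big|\frac1{E(p)+E(q)}-\frac1{2E(p)}\Big|\leq C2^{-j}(2^{-j}|k|)^{1/2},
\end{gather*}
and \eqref{three} follows. We insert it in the identity
$$\psi_k-\psi_0=(1-g\ell_kX)^{-1}\big(y_k-y_0+g(\ell_k-\ell_0)X\psi_0\big).$$
By \eqref{ladder} and \eqref{psi}, we get $|\psi_k-\psi_0|_{5/6}\leq C\jb k^{1/3}$. Together with \eqref{three}, this proves the first bound in \eqref{bjk}.

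In the same way, \eqref{ell}, \eqref{uy} and the identity
$$\psi_k-\psi_k'=(1-g\ell_kX)^{-1}\big(y_k-y_k'+g(\ell_k-\ell_k')X\psi_k'\big)$$
give $|\psi_k-\psi_k'|_{1/2-\tau}\leq C\Lambda^{-\tau}$. Since $\Theta\leq C\jb p\jb k$, we also have $|\tilde u_k-\tilde u_k'|_{-1/2-\tau}\leq C(\jb k/\Lambda)^\tau$. This proves the second bound.

\begin{step}
Proof of \eqref{LL} and \eqref{diffU}.
\end{step}

We have $U_\Lambda(k)=\sum_j(b_j(0)-b_j(k))$. By \eqref{bjk}, the terms with $2^j>\jb k$ add up to $O(1)$. The bound $|u_k|\leq C/|k|$ and \eqref{psi} give $|b_j(k)|\leq C\min(1,2^j/|k|)$, so the $b_j(k)$ with $2^j\leq\jb k$ add up to $O(1)$ as well. Finally, by \eqref{psi} and \eqref{S},
$$b_j(0)=\frac1{2\pi^2}\int_{\cA_j\cap\bB}\frac{\tr_{\C^4}(\omega\cdot\nabla S^0)^2}{8E}\,dp+O\big(|g|+2^{-j/2}\big).$$
The spherical average of $\tr_{\C^4}(\omega\cdot\nabla S^0)^2$ is $\frac83\jb p^{-2}+O(\jb p^{-4})$. We insert \eqref{E} and sum over $2^j\leq\min(\jb k,\jb\Lambda)$. Since $|g|\log\Lambda\leq C$, the errors add up to $O(1)$, and we obtain \eqref{LL}.

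As the $b_j$ are bounded, the exponent $1/3$ in \eqref{bjk} may be replaced by $\tau$. Hence
$$|U_\Lambda(k)-U_{\Lambda'}(k)|\leq C\jb k^\tau\sum_{j\geq0}\min\big(2^{-j},2^j/\Lambda\big)^\tau\leq C\jb k^\tau\Lambda^{-\tau/2}.$$
By \eqref{LL}, the left side is also at most $C(1+\log\jb k)$. The geometric mean of these two bounds, with weight $\sigma/(2\tau)$ on the first one, gives \eqref{diffU}.\qed

\section{Proof of Proposition \ref{Prop:F}}\label{app:F}

We keep the notation of Appendix~\ref{app:U} and take $\theta=2/5-1/3=1/15$. Uniform bounds are stated for $s\in\{1/3,2/5\}$ and for $\xi$ in a bounded subset of $\cX_s$. Whenever two cut-offs are compared, we assume that $s=2/5$. The norm $\|\cdot\|_s$ is equivalent to the $L^2$ norm of the Fourier kernel multiplied by $\Theta^s$, and $\Theta\leq2\jb p\jb q$.

\setcounter{step}{0}
\begin{step}
Linear and quadratic estimates.
\end{step}

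Interpolating between Hardy's inequality and its dual, in one of the two variables of the kernel, we get
\begin{equation}\label{hardy}
\|A^{b-1}(XY)\|_{\gS_2}\leq2\|A^bY\|_{\gS_2},\qquad \|(XY)A^{b-1}\|_{\gS_2}\leq2\|YA^b\|_{\gS_2}
\end{equation}
for $0\leq b\leq1$. The potential $V=\varrho\ast|x|^{-1}$ satisfies $\|V\|_{L^6}\leq C\|\varrho\|_\cC$. The Kato-Seiler-Simon inequality \cite[Theorem 4.1]{Simon} reads $\|f(-i\nabla)V\|_{\gS_6}\leq C\|f\|_{L^6}\|V\|_{L^6}$. As $s<1/2$, we obtain
\begin{equation}\label{W6}
\|A^{s-1}W\|_{\gS_6}+\|WA^{s-1}\|_{\gS_6}+\sup_{0\leq b\leq1-s}\|A^{-b}WA^{b+s-1}\|\leq C\|\xi\|_{\cX_s},
\end{equation}
the last term by interpolation. This contains the stated bound on $A^{-1/3}WA^{-1/3}$.

The integral $\int\Theta^{2s-2}(\Theta^{-1}+h_k)^2\,dp$ is bounded uniformly in $k$. We use \eqref{uy} for $V$, and \eqref{ell} and \eqref{hardy} for $XY$, to get
\begin{equation}\label{LW}
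\|\cL W\|_s\leq C\|\xi\|_{\cX_s},\qquad \|(\cL-\cL')W\|_{1/3}\leq C\Lambda^{-\theta}.
\end{equation}

For any $T\in\cH_s$, \eqref{ell} gives $[\cL(WT)]_s\leq C\|A^{s-1}W\|\,\|TA^s\|_{\gS_2}$, and similarly for $\cL(TW)$. Also $\|A^sT^2A^s\|_{\gS_1}\leq\|T\|_s^2$. We obtain the gain of regularity
\begin{equation}\label{N}
[\cN(W,T)]_s\leq C\big(\|\xi\|_{\cX_s}+\|T\|_s\big)\|T\|_s .
\end{equation}
Replacing $\cL$ by $\cL-\cL'$, or $S$ by $S-S'$, costs a factor $C\Lambda^{-\theta}(\jb p\jb q)^\theta$ in these estimates. If $T$ and $T'$ are bounded in $\cH_{2/5}$, it follows that
\begin{multline}\label{dN}
[\cN(W,T)-\cN'(W,T')]_{1/3}+\|A^{1/3}(ST^2-S'T'^2)A^{1/3}\|_{\gS_1}\\
\leq C\big(\Lambda^{-\theta}+\|T-T'\|_{1/3}\big).
\end{multline}

The ladder preserves the gain in \eqref{N}:
\begin{equation}\label{LX}
[\cL XT]_s\leq C[T]_s,\qquad [(\cL-\cL')XT]_{1/3}\leq C\Lambda^{-\theta}[T]_{2/5}.
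\end{equation}
To see this, let $T_1$ be the part of $T$ whose Fourier kernel is supported in $|p|\leq|q|$. Then $\|A^{2s}T_1\|_{\gS_2}\leq[T]_s$. Since $2s\leq1$, we have $(\jb p\jb q)^s\Theta^{-1}\leq\jb p^{2s-1}$. So \eqref{LX} for $T_1$ follows from \eqref{ell} and from \eqref{hardy} with $b=2s$. The other part is treated symmetrically.

\begin{step}
The resolvent.
\end{step}

By \eqref{E} and the lower bound on $\re E$, we have $\re E-|\mu|\geq\jb p/C$ on $\bB$ for small $a_1$. Let $R_0=(\cD-\mu+i\eta)^{-1}\Pi$, with $\eta\in\R$. The resolvent identity and \eqref{diffS} give
\begin{equation}\label{R0}
|R_0(p)|\leq\frac C{\jb p+|\eta|},\qquad |R_0(p)-R_0'(p)|\leq\frac{C(\jb p/\Lambda)^\theta}{\jb p+|\eta|}.
\end{equation}
Let $R^0=(D^0-\mu+i\eta)^{-1}$ and $V_*=\nu_*\ast|x|^{-1}$. The operator $D_*$ is self-adjoint on $H^1$ and $\mu$ is not in its spectrum. Hence
$$(1-V_*R^0)^{-1}=1+V_*(D_*-\mu+i\eta)^{-1}$$
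is bounded uniformly in $\eta$. By \eqref{E} and \eqref{S}, $|\cD-D^0|\leq C|g|\jb p^{1+\tau}$ on $\bB$. Since $\tau<s$, this gives $\|A^{1-s}(R_0-R^0)\|\leq C(|g|+\Lambda^{-s})$. By \eqref{W6},
\begin{equation}\label{close}
\|WR_0-V_*R^0\|\leq C\big(\|\xi-\xi_*\|_{\cX_s}+|g|+\Lambda^{-s}\big).
\end{equation}
We choose $r_0$, $a_1$ and $\Lambda_0$ so that $1-WR_0$ has a uniformly bounded inverse. Then $D-\mu+i\eta$ is invertible on $\gH_\Lambda$, with inverse
$$R=R_0(1-WR_0)^{-1}=R_0+R_0WR=R_0+RWR_0 .$$
From \eqref{W6} and \eqref{R0}, we deduce that
\begin{equation}\label{R}
\|AR\|\leq C,\qquad \|R\|\leq C\jb\eta^{-1},\qquad \|R-R'\|\leq C\Lambda^{-\theta}\jb\eta^{\theta-1}.
\end{equation}
Taking $\eta=0$ proves the estimates on $G$.

\begin{step}
The density matrix.
\end{step}

As in \cite{HLS05}, we start from Cauchy's formula
\begin{equation}\label{cauchy}
Q=-\frac1{2\pi}\int_\R R_0WR\,d\eta .
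\end{equation}
The integrand is $O(\jb\eta^{-1-s})$ in norm. By \eqref{close} and dominated convergence, this proves the last statement of the proposition.

We expand $R$ twice in \eqref{cauchy}. To identify the first two terms, we apply \eqref{quadratic} to $zW$ and compare the Taylor coefficients at $z=0$. The result is
\begin{equation}\label{expand}
Q=\cL W+\cN(W,\cL W)-\frac1{2\pi}\int_\R(R_0W)^3R\,d\eta .
\end{equation}
The first two terms are controlled by \eqref{LW}, \eqref{N} and \eqref{dN}. For the last one, \eqref{W6} and \eqref{R0} give
\begin{align*}
\|A^sR_0W\|_{\gS_6}&\leq C,&\|A^{1/3}(R_0-R_0')W\|_{\gS_6}&\leq C\Lambda^{-\theta},\\
\|R_0W\|_{\gS_6}&\leq C\jb\eta^{-s},&\|(R_0-R_0')W\|_{\gS_6}&\leq C\Lambda^{-\theta}\jb\eta^{\theta-s}.
\end{align*}
The same bounds hold with the order of the factors reversed, and $(R_0W)^3R=R(WR_0)^3$. By H\"older's inequality and \eqref{R}, the integrand in \eqref{expand} is $O(\jb\eta^{-1-2s})$ in $\cH_s$. It differs from its primed version by $O(\Lambda^{-\theta}\jb\eta^{\theta-1-2s})$ in $\cH_{1/3}$. Hence $\|Q\|_s\leq C$ and $\|Q-Q'\|_{1/3}\leq C\Lambda^{-\theta}$.

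Let now $s=2/5$. The formula $R=R_0+R_0WR$ shows that $\|A^sRA^{-s}\|\leq C\jb\eta^{-1}$. Therefore
$$\|A^{3/5}R_0WRA^{-s}\|\leq\|A^{4/5}R_0\|\,\|A^{-1/5}WA^{-s}\|\,\|A^sRA^{-s}\|\leq C\jb\eta^{-6/5}.$$
By \eqref{cauchy}, $A^{3/5}QA^{-s}$ is uniformly bounded, and $\|A^{3/5}Q^2\|_{\gS_2}\leq C\|Q\|_s$. The estimate on $Q^2A^{3/5}$ is symmetric.

\begin{step}
The density $F$.
\end{step}

For small $a_1$, \eqref{N} and \eqref{LX} show that the operator $Z$ of \eqref{def:F} satisfies $[Z]_s\leq C$. From
$$Z-Z'=(1-g\cL X)^{-1}\big(\cN(W,Q)-\cN'(W,Q')+g(\cL-\cL')XZ'\big)$$
and \eqref{dN}, we get $[Z-Z']_{1/3}\leq C\Lambda^{-\theta}$. Since the range of $\cL$ consists of off-diagonal operators, $Z-\cO Z=SQ^2$. For a Schwartz function $\phi$, we thus have
\begin{equation}\label{dual}
\int_{\R^3}\phi F=\tr(\phi SQ^2)+\tr\big((\cO\phi)Z\big).
\end{equation}
Let $\|\phi\|_\sharp^2=\int|k|^2\jb k^{-1/3}|\widehat\phi|^2\,dk$. Up to a constant, this norm is dual to that of $\cC_{1/6}$. It controls the low frequencies of $\phi$ in $L^\infty$, and its high frequencies in $H^{5/6}\subset L^{9/2}$. Since $H^{1/3}\subset L^{18/7}$, H\"older's inequality gives
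$$\|A^{-1/3}\phi A^{-1/3}\|\leq C\|\phi\|_\sharp .$$
Next, $\Theta$ is comparable to $\jb p+|k|$, and $\jb k\leq C\jb p\jb q$. By the symmetry between $p$ and $q$,
$$\int\frac{(\Theta^{-1}+h_k)^2}{(\jb p\jb q)^{2/3}}\,dp\leq C\int\frac{dp}{\jb p^{2/3}(\jb p+|k|)^{8/3}}+\frac C{\jb k^{2/3}}\leq\frac C{\jb k^{1/3}} .$$
By \eqref{uy}, it follows that
$$[\cO\phi]_{-1/3}\leq C\|\phi\|_\sharp,\qquad [(\cO-\cO')\phi]_{-2/5}\leq C\Lambda^{-\theta}\|\phi\|_\sharp .$$
Inserting these bounds in \eqref{dual}, we obtain $\|F\|_{\cC_{1/6}}\leq C(\|Q\|_{1/3}^2+[Z]_{1/3})\leq C$. For the difference we write
$$\int_{\R^3}\phi(F-F')=\tr\big(\phi(SQ^2-S'Q'^2)\big)+\tr\big((\cO\phi)(Z-Z')\big)+\tr\big(((\cO-\cO')\phi)Z'\big).$$
By \eqref{dN} and the preceding estimates, each term is at most $C\Lambda^{-\theta}\|\phi\|_\sharp$. This completes the proof of \eqref{bounds} and \eqref{diffF}.

Finally, $R_0$, $\cL$ and $S$ are holomorphic in $g$, and $W$ is linear in $\xi$. All the integrals and Neumann series above converge uniformly. Hence $Q$, $F$ and $G$ are holomorphic in $(\xi,g)$.\qed

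\begin{thebibliography}{99}

\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer and H. Siedentop, \emph{On the stability of the relativistic electron-positron field}, Commun. Math. Phys. 201 (1999), 445--460.

\bibitem{BBRS} J. Berges, Sz. Bors\'anyi, U. Reinosa and J. Serreau, \emph{Nonperturbative renormalization for 2PI effective action techniques}, Ann. Phys. 320 (2005), 344--398.

\bibitem{CI} P. Chaix and D. Iracane, \emph{From quantum electrodynamics to mean-field theory. I. The Bogoliubov-Dirac-Fock formalism}, J. Phys. B 22 (1989), 3791--3814.

\bibitem{DS} C. Destri and A. Sartirana, \emph{Improved Hartree-Fock resummations and spontaneous symmetry breaking}, arXiv:hep-ph/0509032.

\bibitem{Dyson} F. J. Dyson, \emph{The $S$ matrix in quantum electrodynamics}, Phys. Rev. 75 (1949), 1736--1755.

\bibitem{FHRW} J. Feldman, T. Hurd, L. Rosen and J. Wright, \emph{QED: a proof of renormalizability}, Lecture Notes in Physics 312, Springer, 1988.

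\bibitem{GLS09} P. Gravejat, M. Lewin and \'E. S\'er\'e, \emph{Ground state and charge renormalization in a nonlinear model of relativistic atoms}, Commun. Math. Phys. 286 (2009), 179--215.

\bibitem{GLS11} P. Gravejat, M. Lewin and \'E. S\'er\'e, \emph{Renormalization and asymptotic expansion of Dirac's polarized vacuum}, Commun. Math. Phys. 306 (2011), 1--33; arXiv:1004.1734.

\bibitem{HLS05} C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation}, Commun. Math. Phys. 257 (2005), 515--562.

\bibitem{HLS09} C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics}, Arch. Ration. Mech. Anal. 192 (2009), 453--499.

\bibitem{HLSS} C. Hainzl, M. Lewin, \'E. S\'er\'e and J. P. Solovej, \emph{A minimization method for relativistic electrons in a mean-field approximation of quantum electrodynamics}, Phys. Rev. A 76 (2007), 052104.

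\bibitem{HLSo} C. Hainzl, M. Lewin and J. P. Solovej, \emph{The mean-field approximation in quantum electrodynamics: the no-photon case}, Comm. Pure Appl. Math. 60 (2007), 546--596.

\bibitem{LS} E. H. Lieb and H. Siedentop, \emph{Renormalization of the regularized relativistic electron-positron field}, Commun. Math. Phys. 213 (2000), 673--683.

\bibitem{Pol} J. Polchinski, \emph{Renormalization and effective Lagrangians}, Nucl. Phys. B 231 (1984), 269--295.

\bibitem{RGA} P.-G. Reinhard, W. Greiner and H. Arenh\"ovel, \emph{Electrons in strong external fields}, Nucl. Phys. A 166 (1971), 173--197.

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, Cambridge University Press, 1979.

\bibitem{Sok} J. Sok, \emph{Charge renormalisation in a mean-field approximation of QED}, arXiv:1311.6575.

\end{thebibliography}

\end{document}
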